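\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\tr}{tr}

\title[Local-to-global rigidity of buildings]{An elementary proof of the local-to-global rigidity theorem for Bruhat-Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De la Salle and Tessera proved that the $1$-skeleton of the Bruhat-Tits building of $\mathrm{SL}(d,K)$ is local-to-global rigid when $K$ has characteristic $0$ and $d\geq 4$, and is not when $K$ has positive characteristic and $d\geq 3$. Their argument rests on Tits's local characterization and classification of affine buildings. We give a proof that needs no building theory: its only substantial input is the Veblen-Young theorem on projective spaces. It covers non-commutative fields and gives an explicit radius of rigidity.
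\end{abstract}

\maketitle

Say that a graph $Y$ is \emph{$R$-locally $X$} if each of its balls of radius $R$ is isometric to a ball of radius $R$ in $X$. Following Benjamini and Georgakopoulos, a vertex-transitive graph $X$ is \emph{local-to-global rigid} (LG-rigid) if, for some $R$, it covers all such graphs. We refer to \cite{BE,G,ST15} for examples and counterexamples among Cayley graphs.

Throughout, a \emph{non-archimedean local field} is a division ring $K$, possibly non-commutative, that is complete for a discrete valuation and has finite residue field. We write $X_d(K)$ for the $1$-skeleton of its Bruhat-Tits building of type $\widetilde A_{d-1}$. The purpose of this note is to give a simpler proof of the following theorem of de la Salle and Tessera \cite{ST16}, which Escalier \cite{Escalier} has since extended to a class of graphs quasi-isometric to $X_d(K)$.

\begin{thm}\label{thm:main}
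Let $K$ be a non-archimedean local field. The graph $X_d(K)$ is LG-rigid if $K$ has characteristic $0$ and $d\geq 4$. It is not LG-rigid if $K$ has positive characteristic and $d\geq 3$.
\end{thm}

The proof in \cite{ST16}, the only one we know of, first shows that a large-scale simply connected graph which is locally $X_d(K)$ carries a geometry of type $\widetilde A_{d-1}$. Two deep theorems of Tits then say that this geometry is a building \cite{Tits81} and that the building comes from a field \cite{Tits86}. The field is identified by a compactness argument, based on the classification of local division algebras and on the finiteness of the number of extensions of $\Q_p$ of given degree. A criterion from \cite{ST15} finally removes the assumption of simple connectedness.

None of these results is used here. We construct the covering directly, in three steps.
\begin{enumerate}[(i)]
\item\label{item:paths} If $Y$ is locally $X_d(K)$, its directed paths, taken up to moves across squares, form a modular lattice $\LL$ with a shift $\tau$ (Proposition \ref{prop:lattice}).
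\item\label{item:coord} The shift-invariant elements of a completion of $\LL$ form a projective space. For $d\geq 4$ this space comes from a division ring $F$, and $\tau$ defines a valuation on $F$. Then $\LL$ is the set of lattices in $F^d$ (Proposition \ref{prop:coord}), and sending a path to its endpoint is a covering $X_d(F)\to Y$.
\item\label{item:field} One interval of $\LL$ determines a large residue ring of $F$. In characteristic $0$, Newton's method then shows that $F$ is $K$ or its opposite (\S\ref{section:fields}).
\end{enumerate}
The negative statement needs only the description of paths in $X_d(K)$ and the results of \S\ref{section:fields}. Since no compactness argument occurs, the radius of rigidity is explicit: for $K=\Q_p$ one can take $R=2d+1$.

Several ideas are borrowed. The comparison of buildings through residue rings (Lemma \ref{lem:balls}), and the use of nearby fields of characteristic $0$ as counterexamples, come from \cite{ST16}; approximation of local fields goes back to Krasner \cite{Krasner}. Step (\ref{item:paths}) adapts Garside's cancellation argument for braids \cite{Garside}. Related local criteria for lattices are given by Haettel and Huang \cite{HH}. Modular lattices with a shift were connected to affine buildings of type $A$ by Abels \cite{Abels} and Hirai \cite{Hirai}. The statement in (\ref{item:coord}) is not new: it can be deduced from \cite{Hirai} and \cite{Tits86}, where the geometry at infinity is also the key, and Dietzel \cite{Dietzel} reaches the same conclusion for the lattices underlying certain Garside-like groups. What we contribute there is a short direct proof. In (\ref{item:field}), the recovery of the ring is the classical computation of von Staudt and von Neumann (see \cite{Baer,JM,LP} for results of this kind), and the iteration is the one Johnson \cite{Johnson} used for almost multiplicative maps of Banach algebras.

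\section{Non-archimedean local fields}\label{section:fields}

Let $\nu\colon K^*\to\Z$ be the valuation of $K$, normalized to be onto. We write $\OO$ for the ring of integers, $\pi$ for a uniformizer, $\mm=\pi\OO=\OO\pi$ for the maximal ideal, $k=\OO/\mm$ for the residue field and $p$ for the characteristic of $k$. We put $\OO_n=\OO/\mm^n$, and add a superscript when the field must be specified. As in \cite{ST16}, $K$ and $F$ are \emph{$n$-close} if $\OO^K_n\simeq\OO^F_n$; they are then $m$-close for all $m\leq n$. Modules are left modules, and $\Sub(M)$ is the set of submodules of $M$ ordered by inclusion.

\begin{lem}\label{lem:charp}
If $K$ has characteristic $p$, then for every $n$ it is $n$-close to a non-archimedean local field of characteristic $0$.
\end{lem}

\begin{proof}
We first recall the normal form of $K$ (compare \cite[Chapter I]{Weil}). Let $q=|k|$, and let $b\in\OO$ lift a generator of $k^*$. The sequence $b^{q^j}$ converges to a lift $\zeta$ with $\zeta^q=\zeta$. So $\F_p[\zeta]$ is a finite subfield of $\OO$, which we identify with $k$ by reduction. Conjugation by $\pi$ induces an automorphism $\sigma$ of $\OO/\mm=k$. The element $t=\sum_{a\in k^*}\sigma(a)^{-1}\pi a$ is congruent to $-\pi$ modulo $\mm^2$, so it is a uniformizer, and $ta=\sigma(a)t$ for all $a\in k$. Hence $\OO_n$ is the twisted polynomial ring $k[t;\sigma]$ modulo $t^n$.

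We may increase $n$ so that $\sigma^n=1$. Let $W$ be the ring of integers of the unramified extension of $\Q_p$ with residue field $k$, and lift $\sigma$ to $W$. Then $t^n-p$ is central in $W[t;\sigma]$, and $A=W[t;\sigma]/(t^n-p)$ is a free $W$-module with basis $1,\dots,t^{n-1}$. Thus $A$ is $t$-adically complete and $t$ is not a zero divisor. Moreover $tA=At$ and $A/tA=k$, so every nonzero element of $A$ is a unit times a unique power of $t$. It follows that $A$ is the ring of integers of the local field $A[1/p]$, which has characteristic $0$. Finally $A/t^nA\simeq\OO_n$.
\end{proof}

\begin{lem}\label{lem:char0}
If $K$ has characteristic $0$, there is $n$ such that every non-archimedean local field $n$-close to $K$ is isomorphic to $K$ as a valued field.
\end{lem}

\begin{proof}
The ring $\OO$ is a free $\Z_p$-module of finite rank; let $(x_i)$ be a basis. Let $\tr(a)$ be the trace of left multiplication by $a$ on the $\Q_p$-vector space $K$. The symmetric form $\tr(ab)$ is non-degenerate, because $\tr(aa^{-1})=\dim K\neq0$ for $a\neq0$. Let $(y_i)$ be the dual basis of $(x_i)$. For all $a\in K$,
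\begin{equation}\label{eq:casimir}
\sum_i ax_i\otimes y_i=\sum_i x_i\otimes y_ia,\qquad \sum_i x_iy_i=1.
\end{equation}
Indeed, both sides of the first identity equal $\sum_{i,j}\tr(ax_iy_j)\,x_j\otimes y_i$, and the second holds because $\tr(a)=\sum_i\tr(ax_iy_i)$ for every $a$. Choose $s\geq0$ with $p^sy_i\in\OO$ for all $i$, and put $n=(2s+2)\nu(p)$.

Let $F$ be $n$-close to $K$. As $\nu(p)<n$, the valuation of $p$ is the same in $F$ as in $K$. So $F$ has characteristic $0$, and $\OO/p^{2s+2}\OO\simeq\OO^F/p^{2s+2}\OO^F$. Lift this isomorphism to a $\Z_p$-linear bijection $f\colon\OO\to\OO^F$, extended to $K$ by linearity. Its \emph{defect} $\delta(a,b)=f(ab)-f(a)f(b)$ maps $\OO\times\OO$ into $p^m\OO^F$, with $m=2s+2$.

We show how to improve any $m\geq 2s+2$ to $m+1$. Note that $f(1)\in1+p^m\OO^F$, as one sees from $\delta(1,f^{-1}(1))$. Define
\[ g(a)=\sum_i f(x_i)\,\delta(y_i,a),\]
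so that $g(\OO)\subset p^{m-s}\OO^F$. Associativity gives
\[\delta(y,ab)-\delta(y,a)f(b)=\delta(ya,b)-f(y)\delta(a,b).\]
Together with \eqref{eq:casimir}, this yields for $a,b\in\OO$
\begin{align*}
g(ab)-g(a)f(b)&=\sum_i f(ax_i)\,\delta(y_i,b)-\sum_i f(x_i)f(y_i)\,\delta(a,b)\\
&\equiv f(a)g(b)-\delta(a,b) \pmod{p^{2m-s}\OO^F}.
\end{align*}
The defect of $f+g$ is therefore congruent to $-g(a)g(b)$, and lies in $p^{2m-2s}\OO^F\subset p^{m+1}\OO^F$. Also $f+g$ is still a bijection $\OO\to\OO^F$, since it agrees with $f$ modulo $p$. The iterates converge to a ring isomorphism $\OO\to\OO^F$.
\end{proof}

\begin{lem}\label{lem:staudt}
Let $d\geq3$, $A=\OO^K_n$ and $B=\OO^F_n$. If $\Sub(A^d)\simeq\Sub(B^d)$, then $K$ and $F$ are $n$-close.
\end{lem}

\begin{proof}
Let $\varphi$ be the isomorphism, $(e_i)$ the standard basis of $A^d$, and $E_i=Ae_i$. Then $B^d=\bigoplus_i\varphi(E_i)$. The submodules of $\varphi(E_i)$ form a chain of length $n$, so $\varphi(E_i)$ is cyclic of the same length as $B$. It is therefore free on a generator $e'_i$.

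For $i\neq j$, the complements of $E_j$ in $E_i+E_j$ are the pairwise distinct modules $G_{ij}(a)=A(e_i-ae_j)$, $a\in A$. The same holds in $B^d$. So there are bijections $\sigma_{ij}\colon A\to B$, fixing $0$, with $\varphi(G_{ij}(a))=B(e'_i-\sigma_{ij}(a)e'_j)$. Now $(G_{12}(a)+E_3)\cap(G_{13}(b)+E_2)=A(e_1-ae_2-be_3)$. Adding $G_{32}(c)$ to this module and intersecting with $E_1+E_2$ gives $G_{12}(a+bc)$. Applying $\varphi$, we get
\[\sigma_{12}(a+bc)=\sigma_{12}(a)+\sigma_{13}(b)\,\sigma_{32}(c).\]
Since $\sigma_{12}$ is onto, the case $a=0$ shows that $\sigma_{13}(1)$ and $\sigma_{32}(1)$ are units. Rescale $e'_3$ and then $e'_2$ to make both equal to $1$. The formula now says that $\sigma_{12}=\sigma_{13}=\sigma_{32}$ is a ring isomorphism.
\end{proof}

\section{Buildings}

\subsection{Graphs}
Undirected graphs are connected, locally finite and simple. A ball is regarded as an induced subgraph; using the ambient metric instead would change $R$ by at most a factor $2$. The \emph{link} of a vertex is the subgraph induced on its neighbours. A \emph{covering} is a graph morphism that maps the neighbours of each vertex bijectively onto the neighbours of its image. From now on $d\geq3$.

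\subsection{The graph $X_d(K)$}
An \emph{$\OO$-lattice} is the $\OO$-span of a basis of $K^d$, and $\LL_d(K)$ is the set of $\OO$-lattices ordered by inclusion. The vertices of $X_d(K)$ are the classes $[L]=\{\pi^mL: m\in\Z\}$, and the neighbours of $[L]$ are the classes $[L']$ with $\pi L\subsetneq L'\subsetneq L$. The link of $[L]$ is the graph of nonzero proper subspaces of $L/\pi L\simeq k^d$, two of them being adjacent when one contains the other. The graph is vertex-transitive, and we put $o=[\OO^d]$. Passing to dual lattices reverses inclusions and gives an isomorphism $X_d(K)\simeq X_d(K^\op)$, where $K^\op$ is the opposite field.

\begin{lem}\label{lem:balls}
If $K$ and $F$ are $R$-close, then $X_d(F)$ is $R$-locally $X_d(K)$.
\end{lem}

\begin{proof}
Represent each vertex by its unique lattice $L\subset\OO^d$ with $L\not\subset\pi\OO^d$. For two such lattices, $\pi L\subset\pi^jL'\subset L$ forces $j\in\{0,1\}$. So two distinct vertices are adjacent exactly when $\mm L\subset L'\subset L$ or $\mm L'\subset L\subset L'$. The least $r$ with $\pi^r\OO^d\subset L$ thus changes by at most $1$ along an edge. It equals the distance from $o$ to $[L]$, because of the path $([L+\pi^i\OO^d])_{0\leq i\leq r}$. Hence the vertices and edges of the ball of radius $R$ around $o$ can be read in the $\OO_R$-module $\OO_R^d$.
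\end{proof}

If $Y$ is $R$-locally $X_d(K)$ and $y\in Y$, a \emph{chart at $y$} is an isomorphism $B_Y(y,R)\to B_{X_d(K)}(o,R)$. It sends $y$ to $o$, because $o$ is the only vertex within distance $R$ of the whole ball. Indeed, any other vertex is $[\bigoplus_i\mm^{n_i}e_i]$ for some basis $(e_i)$ of $\OO^d$, with $0=n_1\leq\dots\leq n_d\neq0$. It is at distance $R+n_d$ from the vertex $[\mm^Re_1\oplus\OO e_2\oplus\dots\oplus\OO e_d]$ of the ball.

\subsection{Directed paths}\label{subsection:paths}
Let $s_i$ be the number of subspaces of $k^i$, so that $s_{i+1}\geq2s_i$. In the link of a vertex of $X_d(K)$, a subspace of dimension $i$ has degree $s_i+s_{d-i}-4$. The vertices of maximal degree are therefore the lines and the hyperplanes. They span a connected bipartite graph, so the abstract link determines these two families, up to exchanging them.

Let $Y$ be $R$-locally $X_d(K)$, with $R>d$. We call these two families of neighbours of $y\in Y$ the \emph{sides} of $y$. Define a directed graph $\Gamma(Y)$ whose vertices are the pairs $(y,S)$, with $S$ a side of $y$. There is an arrow $(y,S)\to(y',S')$ when $y'\in S$ and $y$ belongs to the side of $y'$ other than $S'$. Exchanging the two sides at every vertex shows that $\Gamma(Y)$ is isomorphic to its reverse.

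A \emph{path} in $\Gamma(Y)$ is a word of vertices that follows the arrows, and its length is its number of arrows. A \emph{flip} changes one vertex of a path, other than its endpoints, so as to give another path. We write $\equiv$ for the equivalence relation generated by flips. Let $\MM(y)$ be the set of classes of paths starting at the vertex $y$ of $\Gamma(Y)$, ordered by declaring an extension of a path to be \emph{smaller} than that path.

Consider first $Y=X_d(K)$. Let $\vec X_d(K)$ be the directed graph with an arrow $[L]\to[L']$ whenever $L'$ is a maximal submodule of $L$. Then $\Gamma(X_d(K))$ is the disjoint union of $\vec X_d(K)$ and of its reverse, which is $\vec X_d(K^\op)$ by duality. A path from $o$ in $\vec X_d(K)$ is a chain $\OO^d=L_0\supset\dots\supset L_m$ with each term maximal in the previous one. Flips preserve $L_m$, since homothetic lattices of equal colength are equal. Conversely, two chains ending at the same lattice are equivalent, by the Jordan-H\"older induction: if $L_1\neq L'_1$, compare both with chains through $L_1\cap L'_1$. Therefore
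\begin{equation}\label{eq:model}
\MM(o)\simeq\{L\in\LL_d(K): L\subset\OO^d\}.
\end{equation}
Here length corresponds to colength, and the closed paths of length $md$ form the class corresponding to $\pi^m\OO^d$.

For general $Y$, a chart identifies the paths of length less than $R$ from a vertex of $\Gamma(Y)$, together with their flips and endpoints, with those from $o$ in $\vec X_d(K)$ or $\vec X_d(K^\op)$. This gives the following properties of $\Gamma(Y)$.
\begin{enumerate}[(P1)]
\item Two distinct out-neighbours $a,b$ of a vertex have a unique common out-neighbour $a*b$.
\item If $a,b,c$ are out-neighbours of a vertex, $a\neq b\neq c$ and $a*b\neq b*c$, then $a\neq c$ and $a*c\to(a*b)*(b*c)$.
\item Every arrow begins a closed path of length $d$, and all closed paths of length $d$ from a given vertex are equivalent.
\end{enumerate}
Indeed, in a chart $*$ is the intersection of lattices, and (P2) says that the intersection of three maximal submodules, when it has colength $3$, is maximal in the intersection of any two.

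\begin{lem}\label{lem:garside}
Let $y\alpha\equiv y\beta$ be paths in $\Gamma(Y)$, where $\alpha$ starts at $a$ and $\beta$ starts at $b$. There is a word $\gamma$ such that $\alpha\equiv a\gamma$ and $\beta\equiv b\gamma$. In particular, $\alpha\equiv\beta$ if $a=b$, and $\gamma$ starts at $a*b$ if $a\neq b$.
\end{lem}

\begin{proof}
The last sentence follows from the first, since $\alpha$ and $\beta$ have the same endpoint. We argue by induction on the length. The conclusion is clear if $y\alpha$ and $y\beta$ differ by at most one flip, so it suffices to show that it is transitive. Suppose that
\[\alpha\equiv a\gamma,\qquad b\gamma\equiv\beta\equiv b\gamma',\qquad c\gamma'\equiv\beta'.\]
If $a=b$ or $b=c$ there is nothing to prove. Otherwise $\gamma$ and $\gamma'$ start at $a*b$ and $b*c$, and we apply the induction hypothesis to $b\gamma\equiv b\gamma'$. If $a*b=b*c$, it gives $\gamma\equiv\gamma'$, so $\beta'\equiv c\gamma$. If not, it gives $\gamma\equiv(a*b)\eta$ and $\gamma'\equiv(b*c)\eta$, where $\eta$ starts at $(a*b)*(b*c)$. By (P2), $(a*c)\eta$ is a path. One more flip on each side gives $\alpha\equiv a(a*c)\eta$ and $\beta'\equiv c(a*c)\eta$.
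\end{proof}

Since $\Gamma(Y)$ is isomorphic to its reverse, the mirror statement about the ends of paths also holds.

\subsection{The lattice of paths}
From here on, the word \emph{lattice} alone means an ordered set with binary meets and joins. A lattice is \emph{modular} if $a\vee(b\wedge c)=(a\vee b)\wedge c$ whenever $a\leq c$.

\begin{prop}\label{prop:lattice}
Let $n\geq1$ and $R>nd$, and let $Y$ be $R$-locally $X_d(K)$. There are a modular lattice $\LL$, an automorphism $\tau$ of $\LL$ and a $\tau$-invariant map $\varepsilon\colon\LL\to Y$ such that, for all $x,x'\in\LL$:
\begin{enumerate}[\upshape(a)]
\item $\tau x\leq x$, and for $1\leq m\leq n$ the interval $[\tau^mx,x]$ is isomorphic to $\Sub((\OO^{K'}_m)^d)$, where $K'$ is $K$ or $K^\op$;
\item $\tau^mx\leq x'$ for all large $m$;
\item $\varepsilon$ maps $\{u:\tau x<u<x\}$ bijectively onto the neighbours of $\varepsilon(x)$.
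\end{enumerate}
\end{prop}

\begin{proof}
By (P3) there is a $d$-periodic path $(z_i)_{i\in\Z}$ in $\Gamma(Y)$. Consider the paths $(y_i)_{i\leq m}$, with $m\in\Z$ arbitrary, such that $y_i=z_i$ for all sufficiently negative $i$. Let $\LL$ be the set of these paths modulo finitely many flips, ordered by extension as before. Put $h((y_i)_{i\leq m})=-m$, and let $\varepsilon$ be the image of $y_m$ in $Y$. Appending one arrow gives an element covered by the original one and lowers $h$ by $1$. Any two elements have an upper bound of the form $(z_i)_{i\leq m}$. By Lemma \ref{lem:garside}, a common initial segment of two equivalent paths can be cancelled. So the set of elements below $x$ is isomorphic to $\MM(y)$, where $y$ is the endpoint of $x$.

Let $u\neq u'$. If both are covered by the same element, then Lemma \ref{lem:garside} shows that they have a meet, which is covered by both. If both cover the same element, the mirror lemma, applied to paths from a common upper bound, gives an element that covers both.

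Now let $u,u'\leq x$ be arbitrary, and choose maximal chains $x=u_0>u_1>\dots>u$ and $x=u'_0>u'_1>\dots>u'$. By induction on $i+j$, the meet $u_i\wedge u'_j$ exists and is equal to or covered by each of $u_{i-1}\wedge u'_j$ and $u_i\wedge u'_{j-1}$. Indeed it is the meet of these two elements, each of which is equal to or covered by $u_{i-1}\wedge u'_{j-1}$. Hence $u\wedge u'$ exists, and
\[h(u\wedge u')\geq h(u)+h(u')-h(x).\]
An upper bound of $u,u'$ minimizing $h$ is then their join, so $\LL$ is a lattice. Take $x=u\vee u'$ above. The same induction, run upwards from $u\wedge u'$, gives the opposite inequality. Thus $h(u\wedge u')+h(u\vee u')=h(u)+h(u')$. It follows that the two sides of the modular law, which are always comparable, have the same value of $h$. So they are equal.

Let $\tau$ be the shift $(y_i)_{i\leq m}\mapsto(y_{i-d})_{i\leq m+d}$. It is an automorphism of $\LL$ that preserves endpoints. We claim that $\tau x$ is $x$ followed by a closed path of length $d$; by (P3) it does not matter which. This is clear for $x=(z_i)_{i\leq m}$. Suppose it holds for an element $x$ ending at $y$, and let $x'$ be obtained by appending $y'$. Choose the closed path to be of the form $yy'\cdots y$. Then $\tau x'$ is $x'$ followed by the closed path $y'\cdots yy'$, which proves the claim.

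Consequently, for $m\leq n$, a chart at $\varepsilon(x)$ and \eqref{eq:model} identify $[\tau^mx,x]$ with $[\pi^m\OO^d,\OO^d]$, over $K$ or $K^\op$. This gives (a) and (c). By (P3), every element covered by $u$ is above $\tau u$. So if $u\geq x,x'$ and $m\geq h(u)-h(x')$, then $x'\geq\tau^mu\geq\tau^mx$, which is (b).
\end{proof}

\section{Coordinates on a modular lattice}

We use the following textbook facts (see \cite{CD,Gratzer}). In a modular lattice the Jordan-H\"older theorem holds, and $z\mapsto z\vee b$ is an isomorphism $[a\wedge b,a]\to[b,a\vee b]$. The ideals of a modular lattice (nonempty lower sets closed under joins) form a modular lattice under inclusion. So do its filters (nonempty upper sets closed under meets) under reverse inclusion. Both contain the original lattice as a sublattice. Finally we need the lattice form of the theorem of Veblen and Young \cite{VY}; see \cite[Chapter 13]{CD}.

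\begin{thm}[Veblen-Young]\label{thm:VY}
Let $\PP$ be a modular lattice of finite length $d\geq4$. Assume that every element is a join of atoms, and that the join of any two distinct atoms lies above a third one. Then $\PP\simeq\Sub(F^d)$ for some division ring $F$.
\end{thm}

\begin{prop}\label{prop:coord}
Let $d\geq4$, let $k$ be a finite field, and let $\tau$ be an automorphism of a modular lattice $\LL$. Assume that for all $x,x'\in\LL$ we have $\tau x\leq x$, $[\tau x,x]\simeq\Sub(k^d)$, and $\tau^mx\leq x'$ for large $m$. Then there are a non-archimedean local field $F$ and an isomorphism $\Phi\colon\LL_d(F)\to\LL$ such that $\Phi(\pi L)=\tau\Phi(L)$.
\end{prop}

The proof occupies the rest of this section. As a guide, when $\LL=\LL_d(F)$ the lattices $\CC$, $\II$ and $\PP$ below consist respectively of the finitely generated $\OO$-submodules, all the $\OO$-submodules, and the subspaces of $F^d$.

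\subsection{Cyclic elements}
Let $\CC\supset\LL$ be the lattice of filters of $\LL$, and $0$ its least element. The automorphism $\tau$ extends to $\CC$, with $\tau a\leq a$ and $\bigwedge_m\tau^ma=0$. Intervals of $\LL$ have finite length, so an element of $\CC$ lying above an element of $\LL$ belongs to $\LL$. The join of two filters is their intersection, and the meet of a chain $(b_i)$ of filters is its union. Hence
\begin{equation}\label{eq:chain}
a\vee\bigwedge_i b_i=\bigwedge_i(a\vee b_i).
\end{equation}
This gives a form of Nakayama's lemma:
\begin{equation}\label{eq:nakayama}
a\leq b\vee\tau a\quad\Longrightarrow\quad a\leq b,
\end{equation}
because the hypothesis implies $a\leq b\vee\tau^ma$ for all $m\geq 1$.

For every $a\in\CC$, the interval $[\tau a,a]$ is the lattice of subspaces of a vector space, whose dimension we call the \emph{rank} of $a$. To see this, note that for $x\in\LL$ above $a$ we have
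\[[a\wedge\tau x,a]\simeq[\tau x,a\vee\tau x]\subset[\tau x,x].\]
Choose $x$ for which this interval is longest. For every $x'\in\LL$ above $a$ we then have $a\wedge\tau x=a\wedge\tau(x\wedge x')\leq\tau x'$. As $a$ is the meet of these $x'$, we get $a\wedge\tau x=\tau a$.

Call $c\neq0$ \emph{cyclic} if $c'<c$ implies $c'\leq\tau c$. The nonzero elements below $c$ are then the $\tau^mc$ for $m\geq0$, and they are distinct.

\begin{lem}\label{lem:cyclic}
\begin{enumerate}[\upshape(1)]
\item The rank of $a\in\CC$ is the least number of cyclic elements whose join is $a$.
\item If $c,c'$ are cyclic and $c\wedge c'=0$, there is a cyclic $c''$ with $c\vee c''=c'\vee c''=c\vee c'$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that every atom $b$ of $[\tau a,a]$ \emph{lifts}, meaning that $b=c\vee\tau a$ with $c$ cyclic. By \eqref{eq:chain} and Zorn's lemma, there is a minimal $c$ with $c\vee\tau a=b$. If $c'<c$, then $c'\vee\tau a<b$, so $c'\leq\tau a$. Thus $c\wedge\tau a$ is the largest element strictly below $c$. A vector space with a largest proper subspace has dimension $1$. Applied to $[\tau c,c]$, this gives $c\wedge\tau a=\tau c$, so $c$ is cyclic. Conversely, if $c\leq a$ is cyclic, then $c\vee\tau a$ has dimension at most $1$ in $[\tau a,a]$. Assertion (1) now follows from \eqref{eq:nakayama}.

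For (2), let $a=c\vee c'$. The elements $c\vee\tau a$ and $c'\vee\tau a$ have join $a$, and by \eqref{eq:nakayama} neither equals $a$. So they are distinct lines in the plane $[\tau a,a]$. Lift a third line to $c''$ and apply \eqref{eq:nakayama} again.
\end{proof}

\subsection{The projective space}
Let $\II\supset\CC$ be the lattice of ideals of $\CC$, and let $\PP$ be the sublattice of elements fixed by $\tau$. Both are modular. For cyclic $c$, the ideal $P_c=\{0\}\cup\{\tau^mc:m\in\Z\}$ is an atom of $\PP$. By Lemma \ref{lem:cyclic}(1), every element of $\PP$ is a join of such atoms. By Lemma \ref{lem:cyclic}(2), the join of two distinct atoms $P_c,P_{c'}$ lies above a third one, $P_{c''}$.

Write an element $x\in\LL$ as a join of cyclic elements $c_1,\dots,c_d$. The join of the $P_{c_i}$ contains every $\tau^{-m}x$, so it is the largest element of $\PP$. These atoms are also independent. Otherwise we would have, say, $\tau^mc_1\leq a=c_2\vee\dots\vee c_d$ for some $m\geq0$. Then $a\geq\tau^mx$ would belong to $\LL$ and have rank less than $d$, which is impossible.

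So $\PP$ has length $d$. By Theorem \ref{thm:VY} we may identify $\PP$ with $\Sub(F^d)$ for a division ring $F$. From now on, subspaces of $F^d$ are regarded as elements of $\II$.

\subsection{The valuation}
For a nonzero vector $u$, let $C(u)$ be the set of cyclic elements below $Fu$. It is a free $\tau$-orbit, and the interval $[0,Fu]$ of $\II$ is $\{0\}\cup C(u)\cup\{Fu\}$. If $W$ is a subspace and $u\notin W$, then
\begin{equation}\label{eq:persp}
z\mapsto z\vee W\ \text{ is a $\tau$-equivariant isomorphism }\ [0,Fu]\to[W,W+Fu].
\end{equation}
For independent $u,v$ and $W=F(u-v)$ we have $W+Fu=W+Fv$. So the rule $c\vee W=T_{u,v}(c)\vee W$ defines a $\tau$-equivariant bijection $T_{u,v}\colon C(u)\to C(v)$, with inverse $T_{v,u}$. Any larger subspace $W$ not containing $u$ defines the same bijection. If $u,v,w$ are independent, taking $W=F(u-v)+F(v-w)$ gives
\[T_{v,w}T_{u,v}=T_{u,w}.\]

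Consider the connected graph on nonzero vectors in which independent vectors are adjacent. The composite of the maps $T$ around any loop is the identity. Indeed, three planes cannot cover $F^d$, so given a segment $u_0u_1u_2u_3$ of the loop, we can choose $w$ outside the planes $Fu_i+Fu_{i+1}$. Replacing the segment by $u_0wu_3$ does not change the composite, and in this way we reduce to a loop of length $2$.

Hence there is a family $c(u)\in C(u)$ with $T_{u,v}(c(u))=c(v)$ for all independent $u,v$. It is unique up to a power of $\tau$. Put $c(0)=0$. For all vectors $u,v$ and all subspaces $W$,
\begin{gather}
c(u)\vee W=c(v)\vee W\quad\text{if }u-v\in W,\label{eq:T}\\
c(u+v)\leq c(u)\vee c(v).\label{eq:S}
\end{gather}
For independent $u,v$, \eqref{eq:T} holds by construction; for dependent ones, either $u=v$ or both lie in $W$. For independent $u,v$, \eqref{eq:S} follows from \eqref{eq:T} and modularity:
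\[c(u+v)\leq(c(u)\vee Fv)\wedge(Fu\vee c(v))=c(u)\vee c(v).\]
If $u\neq0$ and $v\in Fu$, choose $w\notin Fu$. The previous case and \eqref{eq:T} give
\[c(u+v)\leq c(u+v+w)\vee Fw\leq c(u)\vee c(v+w)\vee Fw=c(u)\vee c(v)\vee Fw,\]
and we conclude by \eqref{eq:persp}.

For $\lambda\in F^*$ we have $T_{\lambda u,\lambda v}=T_{u,v}$. By uniqueness of the family, there is therefore an integer $\nu(\lambda)$ such that
\[c(\lambda u)=\tau^{\nu(\lambda)}c(u)\quad\text{for all }u.\]
The map $\nu\colon F^*\to\Z$ is a homomorphism, and by \eqref{eq:S} it is a valuation.

To see that $\nu$ is onto, take independent $u,v$ and apply Lemma \ref{lem:cyclic}(2) to $c(u)$ and $\tau c(v)$. The resulting $c''$ lies in $C(u+\lambda v)$ for some $\lambda\neq0$. We have $c''\vee Fv=c(u)\vee Fv$, so $c''=c(u+\lambda v)$ by \eqref{eq:T} and \eqref{eq:persp}. Then $c(\lambda v)\vee Fu=c''\vee Fu=\tau c(v)\vee Fu$, so $\nu(\lambda)=1$. In particular, every cyclic element is of the form $c(u)$.

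\subsection{End of the proof of Proposition \ref{prop:coord}}
Let $\OO$ be the valuation ring of $F$ and $\pi$ a uniformizer. For an $\OO$-lattice $L$ with basis $u_1,\dots,u_d$, put $\Phi(L)=c(u_1)\vee\dots\vee c(u_d)$. We claim that
\[L=\{u\in F^d: c(u)\leq\Phi(L)\}.\]
One inclusion follows from \eqref{eq:S}. For the other, let $u=\sum_i\lambda_iu_i$ satisfy $c(u)\leq\Phi(L)$, and let $W=\sum_{j\neq i}Fu_j$. Then $c(\lambda_iu_i)\vee W=c(u)\vee W\leq c(u_i)\vee W$, so $\lambda_i\in\OO$ by \eqref{eq:persp}.

It follows that $\Phi(L)$ does not depend on the basis and that $\Phi$ is an order embedding. Clearly $\Phi(\pi L)=\tau\Phi(L)$. We saw that each $x\in\LL$ is a join of $d$ cyclic elements lying on independent lines, so $x=\Phi(L_0)$ for some $L_0$. Conversely, any $L$ contains some $\pi^mL_0$, so $\Phi(L)\geq\tau^mx$ belongs to $\LL$. Thus $\Phi$ is an isomorphism onto $\LL$. The residue field of $F$ is finite because $[\tau x,x]$ is finite. Finally, we may replace $F$ by its completion, as this does not change $\LL_d(F)$.\qed

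\section{Proof of Theorem \ref{thm:main}}

Suppose that $K$ has characteristic $0$ and $d\geq4$. Let $n$ be given by Lemma \ref{lem:char0}; the same $n$ works for $K^\op$. Let $Y$ be $(nd+1)$-locally $X_d(K)$. By Propositions \ref{prop:lattice} and \ref{prop:coord}, the lattice of paths of $Y$ is $\LL_d(F)$ for some non-archimedean local field $F$, with $\tau$ acting as $\pi$. By Proposition \ref{prop:lattice}(c), $\varepsilon$ induces a covering $X_d(F)\to Y$. By Proposition \ref{prop:lattice}(a) and Lemma \ref{lem:staudt}, $F$ is $n$-close to $K$ or to $K^\op$, hence isomorphic to one of them. In both cases $X_d(F)\simeq X_d(K)$, so $X_d(K)$ covers $Y$. For $K=\Q_p$ we have $s=0$ and $n=2$ in Lemma \ref{lem:char0}, which gives the radius $2d+1$ stated in the introduction.

Suppose now that $K$ has characteristic $p$ and $d\geq3$, and fix $R\geq1$. By Lemmas \ref{lem:charp} and \ref{lem:balls}, there is a field $F$ of characteristic $0$ such that $X_d(F)$ is $R$-locally $X_d(K)$. Assume that there is a covering $f\colon X_d(K)\to X_d(F)$. On each link, $f$ is a bijective morphism between isomorphic finite graphs, hence an isomorphism. So $f$ sends sides to sides. It therefore induces a morphism $\vec X_d(K)\to\vec X_d(F')$, with $F'$ equal to $F$ or $F^\op$, that is bijective on the out-neighbours of each vertex. By transitivity we may assume that $f(o)=o$.

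The paths from $o$ in the two graphs then correspond bijectively. So do their flips, since a flip replaces $y\,a\,(a*b)$ by $y\,b\,(a*b)$, and $f(a*b)=f(a)*f(b)$ by (P1). Moreover $f$ sends closed paths to closed paths. By \eqref{eq:model}, the intervals $[\pi^m\OO^d,\OO^d]$ over $K$ and over $F'$ are isomorphic for every $m$. By Lemma \ref{lem:staudt}, $K$ and $F'$ are $m$-close for every $m$. This is impossible, because $p=0$ in $\OO^K_m$ while $p\neq0$ in $\OO^{F'}_m$ for large $m$. So $X_d(K)$ does not cover $X_d(F)$. As $R$ was arbitrary, $X_d(K)$ is not LG-rigid.\qed

\end{document}
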